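# A Short Proof and a Correction of the Error Exponent of Covert Quantum Sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the theorem of Tahmasbi and Bloch on the best error exponent with which a parameter of a classical-quantum channel can be identified without alerting a warden. We give a short, self-contained proof of its achievability part and of its square-root scaling, and we prove the entire statement for every channel for which it is true. It is not true for all channels: a classical example with two parameters and three inputs beats the stated exponent. Our proof also supplies the correction. The stated formula is exact for inputs of a fixed type. For unrestricted inputs and a vanishing covertness budget, its Chernoff term must be replaced by its concave envelope.

## I. Introduction

A transmitter who must remain undetected can typically be active in only about $\sqrt n$ of $n$ channel uses. This square-root law was found for communication over Gaussian channels [2], and its constant is known for discrete memoryless channels [3], [4] and classical-quantum (cq) channels [5], [6]. Tahmasbi and Bloch [1] studied the analogous question for sensing. Their main theorem [1, Th. 1] asserts that, under a relative entropy budget $\delta_n$, the least error in identifying a parameter of a cq-channel is $\exp(-(L+o(1))\sqrt{n\delta_n})$ for an explicit constant $L$. Their results on unitary channels are separate and are not considered here.

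The proof in [1], the only one we know, conditions an i.i.d. input on having a nearly typical type. It controls the effect of this conditioning by concentration and by continuity of entropy, and it imports Li's theorem [7] for reliability. Its converse uses conditional types, a rounding argument, and a minimax identity. The proof loses terms of order $\log n$, which are negligible only when $n\delta_n$ grows faster than $\log^2 n$.

This paper makes two contributions.

i) *A simpler proof.* We fix the number of occurrences of each symbol and shuffle them. A single identity for the relative entropy then serves both directions, and a second moment computation bounds its remainder. For the converse, one change of measure replaces the method of types. No $\log n$ term appears, so the proof covers all bounded $\delta_n$ with $n\delta_n\to\infty$. Beyond elementary analysis, the only facts used without proof are the nonnegativity of relative entropy and Pinsker's inequality.

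ii) *A correction.* **The converse part of [1, Th. 1] is false in general**, so the theorem cannot be proved exactly as stated. We give a counterexample, determine the channels for which the statement holds, and prove it for all of them.

Several ingredients come from earlier work. The measurement in Lemma 2 and its pairwise bound are due to Cheng and Liu [8], who build on [7] and on Gao's union bound [9]; Lee and Lami [10] give another route. We derive the needed case of the union bound in a few lines (see [11], [12] for other elementary proofs). Lemma 4 combines the inequality of Nussbaum and Szkoła [13] with the tilting of Shannon, Gallager, and Berlekamp [14]. Lemma 1 is standard in covert communication [1], [3]–[5]. The expansion in Lemma 3 is a quantum analogue of one that Han and Niles-Weed [15] use for classical permutation mixtures. Because our inputs are sparse, a termwise bound replaces their finer inequalities.

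Sections II and III fix the notation and the model. Section IV states the results, and Section V derives them from four lemmas, which are proved in the appendices.

## II. Notation

Logarithms are natural and Hilbert spaces are finite-dimensional. For a nonnegative vector $x$, we write $|x|$ for the sum of its entries. The quantum relative entropy is $\mathbb D(\rho\|\sigma)\triangleq\operatorname{tr}\rho(\log\rho-\log\sigma)$. For an invertible state $\sigma$ with eigenvalues $\mu_i$, and a Hermitian $H$ written in an eigenbasis of $\sigma$, let

$$
\eta_\sigma(H)\triangleq\sum_{i,j}\frac{\log\mu_i-\log\mu_j}{\mu_i-\mu_j}\,|H_{ij}|^2,
$$

where the fraction means $1/\mu_i$ if $\mu_i=\mu_j$. This quadratic form is positive definite, and $\eta_\sigma(\rho-\sigma)$ is the quantity $\eta(\rho\|\sigma)$ of [1].

To two states $\rho=\sum_i\lambda_i|v_i\rangle\langle v_i|$ and $\rho'=\sum_j\lambda'_j|v'_j\rangle\langle v'_j|$ we attach the Nussbaum–Szkoła distributions

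$$
p(i,j)\triangleq\lambda_i|\langle v_i|v'_j\rangle|^2,\qquad p'(i,j)\triangleq\lambda'_j|\langle v_i|v'_j\rangle|^2 .
$$

We use product eigenbases for product states and the same eigenbasis for equal states. For $0<s<1$,

$$
M(\rho,\rho')\triangleq\sum\min(p,p')\le\sum p^s(p')^{1-s}=\operatorname{tr}\rho^s(\rho')^{1-s}\le1. \tag{1}
$$

If $\rho'$ is invertible, $\log t\le t-1$ gives

$$
\mathbb D(\rho\|\rho')=\sum p\log\frac p{p'}\le\operatorname{tr}\rho^2(\rho')^{-1}-1. \tag{2}
$$

## III. Problem formulation

Let $\Theta$ be a finite parameter set, and let $\mathcal U$ be a finite alphabet consisting of an innocent symbol $0$ and at least one other symbol. Under parameter $\theta$, the input $u$ produces the state $\rho_\theta^u$ for Alice and the state $\sigma_\theta^u$ for the warden Willie. For $\mathbf u\in\mathcal U^n$, the corresponding product states are $\rho_\theta^{\mathbf u}$ and $\sigma_\theta^{\mathbf u}$.

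A strategy consists of a random input $\mathbf U\in\mathcal U^n$ and a POVM $\{\Gamma^{\mathbf u}_\theta\}_\theta$ for each $\mathbf u$. Willie receives $\tau_\theta\triangleq\mathbb E\,\sigma_\theta^{\mathbf U}$. The error and the covertness of the strategy are, respectively,

$$
\max_\theta\ \mathbb E\big[1-\operatorname{tr}\rho_\theta^{\mathbf U}\Gamma_\theta^{\mathbf U}\big]
\qquad\text{and}\qquad
\max_\theta\ \mathbb D\big(\tau_\theta\|(\sigma_\theta^0)^{\otimes n}\big).
$$

Let $E(n,\delta)$ be the least error among strategies with covertness at most $\delta$.

The *count vector* $N=(N(u))_{u\ne0}$ of an input lists how often each nonzero symbol occurs. A strategy has *fixed type* if $N$ is not random.

**Remark 1.** In [1], Alice prepares a pure state on the input and a reference system, and later measures the reference and the output jointly. For cq-channels this is the same model. Write her state as $\sum_{\mathbf u}\sqrt{P(\mathbf u)}\,|r_{\mathbf u}\rangle|\mathbf u\rangle$ with unit vectors $r_{\mathbf u}$. She receives $\sum_{\mathbf u}P(\mathbf u)|r_{\mathbf u}\rangle\langle r_{\mathbf u}|\otimes\rho_\theta^{\mathbf u}$, on which a joint POVM acts as $\Gamma_\theta^{\mathbf u}=\langle r_{\mathbf u}|\Gamma_\theta|r_{\mathbf u}\rangle$. Conversely, orthonormal vectors $r_{\mathbf u}$ realize every strategy above.

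## IV. Main results

### A. The exponent

Call two distinct parameters *confusable* if $\rho_\theta^0=\rho_{\theta'}^0$. We adopt the three assumptions of [1].

1. Some pair of parameters is confusable.
2. For some $\theta$, the state $\sigma_\theta^0$ is not a mixture of the states $\sigma_\theta^u$, $u\neq0$.
3. Every $\sigma_\theta^u$ is supported within the support of $\sigma_\theta^0$. For each $\theta$ we restrict Willie's space to this support, so that $\sigma_\theta^0$ is invertible.

**Definition 1.** For a nonnegative vector $x=(x(u))_{u\ne0}$, let $\Delta_\theta(x)\triangleq\sum_ux(u)(\sigma_\theta^u-\sigma_\theta^0)$ and

$$
\mathbb C(\theta\|\theta'|x)\triangleq\sup_{0<s<1}\ -\!\!\sum_{u:\,x(u)>0}\!x(u)\log\operatorname{tr}(\rho_\theta^u)^s(\rho_{\theta'}^u)^{1-s},
$$

$$
c(x)\triangleq\min_{\theta,\theta'\text{ confusable}}\mathbb C(\theta\|\theta'|x),\qquad
w(x)\triangleq\max_\theta\sqrt{\tfrac12\eta_{\sigma_\theta^0}(\Delta_\theta(x))}.
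$$

Set

$$
L\triangleq\sup_{x\ne0}\frac{c(x)}{w(x)},\qquad
L^*\triangleq\sup_X\frac{\mathbb E\,c(X)}{w(\mathbb EX)}, \tag{3}
$$

where $X$ ranges over random nonnegative vectors with finitely many values and $\mathbb EX\ne0$.

Both $c$ and $w$ are homogeneous of degree one. By (1), $c$ takes values in $[0,\infty]$ and is nondecreasing in each coordinate. The function $w$ is continuous, and Assumption 2 makes it positive on probability vectors. Hence $w(x)\ge\kappa|x|$ for some $\kappa>0$. Passing from $L$ to $L^*$ amounts to replacing $c$ by its upper concave envelope.

By homogeneity, $L$ is the constant in [1, Th. 1], where we read the minimum over confusable pairs, as in the proof given there. (Allowing $s\in\{0,1\}$ does not change $\mathbb C$.) That theorem asserts that, for every bounded sequence $\delta_n=\omega(\log n/n)$, the quantity $-\log E(n,\delta_n)$ is of order $\sqrt{n\delta_n}$ and

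$$
R_n\triangleq\frac{-\log E(n,\delta_n)}{\sqrt{n\delta_n}}\longrightarrow L. \tag{4}
$$

**Theorem 1.** *Let $\delta_n$ be bounded, with $n\delta_n\to\infty$. Then:*

1. *$L\le\liminf R_n\le\limsup R_n\le L^*$.*
2. *If $\delta_n\to0$, then $R_n\to L^*$.*
3. *If only strategies of fixed type are allowed, then $R_n\to L$.*

**Corollary 1.** *The limit (4) holds for all bounded $\delta_n=\omega(\log n/n)$ if and only if $L=L^*$. Moreover, $L^*\le2L$ for every channel, so $-\log E(n,\delta_n)$ is of exact order $\sqrt{n\delta_n}$ whenever $0<L<\infty$.*

**Remark 2.** The condition $0<L<\infty$ is implicit in [1], since otherwise (4) itself rules out this order. By Jensen's inequality, $L=L^*$ whenever $c$ is concave. This covers binary input alphabets and channels with pure outputs for Alice, because $c$ is then a minimum of linear functions.

### B. A counterexample

Consider the classical channels with $\Theta=\{1,2\}$ and $\mathcal U=\{0,1,2\}$ defined as follows.

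- Alice observes one bit, an echo. It occurs with probability $1/2$ if $u=\theta$, and never otherwise.
- Willie observes $u$ itself if $u\ne0$, and a uniform element of $\{0,1,2\}$ if $u=0$.

All three assumptions hold.

**Proposition 1.** *For these channels, $L=\sqrt{4/3}\,\log2$ and $L^*=2\log2$. For every sequence with $\delta_n\le1/20$ and $n\delta_n\to\infty$,*

$$
\liminf R_n\ge\sqrt{3/2}\,\log2>L .
$$

The proof is a direct computation, independent of Theorem 1.

**Remark 3.** The gap in [1] lies in Step 4 of the proof of its Lemma 4. Averaging over the input yields the exponent $\mathbb E\,\mathbb C(\theta\|\theta'|N)$, whereas that lemma claims $\mathbb C(\theta\|\theta'|\mathbb EN)$. As a supremum of linear functions, $\mathbb C(\theta\|\theta'|\cdot)$ is convex, so the first quantity can be strictly larger.

**Remark 4.** When $L<L^*$ and $\delta_n$ does not vanish, we do not determine the limit of $R_n$.

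## V. Proofs

For a random input with count vector $N$, the average of the $n$ single-letter marginals of $\tau_\theta$ is

$$
\bar\sigma_\theta\triangleq\sigma_\theta^0+\tfrac1n\Delta_\theta(\mathbb EN).
$$

For a fixed input $\mathbf u$, let $\operatorname{err}(\mathbf u)$ be the minimum of $\sum_\theta(1-\operatorname{tr}\rho_\theta^{\mathbf u}\Gamma_\theta)$ over all POVMs.

### A. Achievability proof of Theorem 1

The first lemma splits the covertness into a main term and a nonnegative remainder.

**Lemma 1.** *For every random input and every $\theta$,*

$$
\mathbb D\big(\tau_\theta\|(\sigma_\theta^0)^{\otimes n}\big)=n\mathbb D(\bar\sigma_\theta\|\sigma_\theta^0)+\mathbb D(\tau_\theta\|\bar\sigma_\theta^{\otimes n}). \tag{5}
$$

*As $h\triangleq\max_\theta\|\bar\sigma_\theta-\sigma_\theta^0\|_1\to0$, with an implied constant depending only on the channels,*

$$
\max_\theta\,n\mathbb D(\bar\sigma_\theta\|\sigma_\theta^0)=(1+O(h))\,\frac{w(\mathbb EN)^2}n. \tag{6}
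$$

*Proof.* See Appendix A.

The next two lemmas bound the error and the remainder in (5).

**Lemma 2.** *There is $\gamma>0$, depending only on the channels, such that every $\mathbf u\in\mathcal U^n$ with count vector $N$ satisfies*

$$
\operatorname{err}(\mathbf u)\le2|\Theta|^2\max\big(e^{-c(N)},\,e^{-\gamma(n-|N|)}\big).
$$

*Proof.* See Appendix B.

**Lemma 3.** *Let the law of $\mathbf U$ be permutation invariant, let $P_m$ be the law of $(U_1,\dots,U_m)$, and let $Q\triangleq P_1$. Let $r_m$ be the least number such that $|P_m-Q^{\otimes m}|\le r_mQ^{\otimes m}$ pointwise. If $\alpha\triangleq1-Q(0)\le1/2$, then*

$$
\mathbb D(\tau_\theta\|\bar\sigma_\theta^{\otimes n})\le\sum_{m=2}^nr_m^2\,\frac{(Bn\alpha^2)^m}{m!},
$$

*where $B$ depends only on the channels.*

*Proof.* See Appendix C.

Fix $X$ as in (3) and a number $\ell$ with $0<\ell<\mathbb Ec(X)/w(\mathbb EX)$. We show that $\liminf R_n\ge\ell$ if $X$ is constant or if $\delta_n\to0$, using a strategy of fixed type in the first case. Since $R_n\ge0$, this gives all the lower bounds in Theorem 1.

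*a) The input.* Add a small positive constant to every coordinate of $X$. This preserves the inequality on $\ell$. It also makes $c(X)$ positive, because $c$ is monotone, homogeneous, and not identically zero.

Let $x_j$ be the values of $X$. Choose finite numbers $0<t_j\le c(x_j)$ such that $t\triangleq\sum_j\mathbb P(X=x_j)t_j>\ell\,w(\mathbb EX)$. Let $Y$ equal $x_j/t_j$ with probability $\pi_j\triangleq\mathbb P(X=x_j)t_j/t$. Then $\mathbb EY=\mathbb EX/t$, so

$$
c(Y)\ge1\qquad\text{and}\qquad\ell\,w(\mathbb EY)<1. \tag{7}
$$

Put $k\triangleq\ell\sqrt{n\delta_n}$, so that $k\to\infty$ and $k=O(\sqrt n)$. Alice draws $Y$ and sends a uniformly random sequence with count vector $N=\lceil kY\rceil$, rounded coordinatewise.

*b) Reliability.* Every input she may send has $c(N)\ge k$ and $|N|=O(\sqrt n)$. By Lemma 2, her error is at most $2|\Theta|^2e^{-k}$ for large $n$.

*c) Covertness.* Since $\mathbb EN/k\to\mathbb EY$ and $h=O(k/n)$, equation (6) bounds the main term of (5) by $(\ell^2w(\mathbb EY)^2+o(1))\delta_n$. In view of (7), it remains to show that the remainder is $o(\delta_n)$.

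Here $n\alpha^2=O(\delta_n)$ and $\delta_n$ is bounded. Lemma 3 therefore gives, for some $K$ independent of $n$,

$$
\mathbb D(\tau_\theta\|\bar\sigma_\theta^{\otimes n})\le\delta_n^2S_n,\qquad S_n\triangleq\sum_{m=2}^nr_m^2\frac{K^m}{m!}.
$$

Given the index $j$, the symbols $U_1,\dots,U_m$ are drawn without replacement from $n$ symbols with some empirical distribution $T_j$, and $Q=\sum_j\pi_jT_j$. Hence

$$
P_m\le\frac{n^m}{n(n-1)\cdots(n-m+1)}\sum_j\pi_jT_j^{\otimes m}
\overset{(a)}{\le}\Big(\frac e{\min_j\pi_j}\Big)^mQ^{\otimes m},
$$

where $(a)$ holds because the fraction is at most $m^m/m!\le e^m$ and $T_j\le Q/\pi_j$. Thus $r_m\le(e/\min_j\pi_j)^m$, and $S_n$ is bounded. This settles the case $\delta_n\to0$.

If $X$ is constant, there is a single type, and the count of every symbol tends to infinity. For fixed $m$, the probabilities of drawing a given word without and with replacement then have ratio tending to one. So $r_m\to0$, and $S_n\to0$ by dominated convergence. The remainder is again $o(\delta_n)$. ∎

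### B. Converse proof of Theorem 1

Take any strategy with error $\epsilon$ and covertness at most $\delta_n$. Dropping the remainder in (5) gives $\mathbb D(\bar\sigma_\theta\|\sigma_\theta^0)\le\delta_n/n$, so $h\le\sqrt{2\delta_n/n}$ by Pinsker's inequality. By (6), uniformly over strategies,

$$
\kappa\,\mathbb E|N|\le w(\mathbb EN)\le(1+o(1))\sqrt{n\delta_n}. \tag{8}
$$

**Lemma 4.** *There is $b\geq0$, depending only on the channels, such that every $\mathbf u$ with count vector $N$ satisfies*

$$
\operatorname{err}(\mathbf u)\ge\tfrac12\exp\big(-c(N)-b\sqrt{|N|}\big).
$$

*Proof.* See Appendix D.

We may assume $L^*<\infty$. Since $|\Theta|\epsilon\ge\mathbb E\operatorname{err}(\mathbf U)$,

$$
\begin{aligned}
-\log\epsilon
&\overset{(a)}{\le}\mathbb Ec(N)+b\sqrt{\mathbb E|N|}+\log(2|\Theta|)\\
&\overset{(b)}{\le}L^*w(\mathbb EN)+b\sqrt{\mathbb E|N|}+\log(2|\Theta|)\\
&\overset{(c)}{\le}(L^*+o(1))\sqrt{n\delta_n},
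\end{aligned}
$$

where $(a)$ uses Lemma 4 and Jensen's inequality, $(b)$ uses (3), and $(c)$ uses (8) and $n\delta_n\to\infty$. If $N$ is not random, the same chain holds with $L$ in place of $L^*$. ∎

### C. Proof of Corollary 1

If $L=L^*$, part 1 of Theorem 1 gives (4). If $L<L^*$, part 2 shows that (4) fails for $\delta_n=n^{-1/2}$.

For the second claim, each function $\xi(s)=-\log\operatorname{tr}(\rho_\theta^u)^s(\rho_{\theta'}^u)^{1-s}$ is nonnegative and concave, by (1) and Hölder's inequality. Hence $\xi(s)\le\xi(s)+\xi(1-s)\le2\xi(1/2)$. Define $\beta$ like $c$, but with $s$ fixed at $1/2$. Then $\beta\le c\le2\beta$, and $\beta$ is a minimum of linear functions. Therefore $\mathbb Ec(X)\le2\beta(\mathbb EX)\le2c(\mathbb EX)$. ∎

### D. Proof of Proposition 1

For the pair $(\theta,\theta')=(1,2)$, the traces in Definition 1 are $2^{-s}$ for $u=1$ and $2^{-(1-s)}$ for $u=2$. Willie's quadratic form is $3(x_1^2+x_2^2)-|x|^2$. Thus

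$$
c(x)=\max(x_1,x_2)\log2,\qquad
w(x)^2=x_1^2-x_1x_2+x_2^2=\tfrac34x_1^2+\big(x_2-\tfrac12x_1\big)^2 .
$$

By symmetry, $L=\sqrt{4/3}\,\log2$. Also $c(x)\le|x|\log2$ and $|x|\le2w(x)$, so $L^*\le2\log2$. Equality is attained when $X$ is uniform on $\{(1,0),(0,1)\}$.

For the last claim we use pulse-position modulation, as in [16]. Let $k=\lceil\sqrt{3n\delta_n/2}\,\rceil$ and $m=\lfloor n/k\rfloor$. Alice draws one uniform $J\in\{1,2\}$. In each of $k$ disjoint blocks of length $m$, she sends $J$ at an independent uniform position, and she sends $0$ everywhere else. She declares $J$ if there is an echo, and the other parameter otherwise. Her error is $2^{-k-1}$.

Willie's likelihood ratio with respect to the uniform distribution is $\Lambda=(\Lambda_1+\Lambda_2)/2$, where

$$
\Lambda_j(\mathbf z)=\prod_{\text{blocks}}\ \frac3m\sum_{i\in\text{block}}\mathbf 1\{z_i=j\}.
$$

Under the uniform distribution, $\mathbb E\Lambda_j^2=(1+2/m)^k$ and $\mathbb E\Lambda_1\Lambda_2=(1-1/m)^k$. Put $t=k/m=(3/2+o(1))\delta_n$. By Jensen's inequality, the covertness satisfies

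$$
\mathbb E[\Lambda\log\Lambda]\le\log\mathbb E\Lambda^2\le\log\frac{e^{2t}+e^{-t}}2
=\frac t2+\log\cosh\frac{3t}2\le\frac t2+\frac{9t^2}8 .
$$

The right side equals $(\frac34+\frac{81}{32}\delta_n+o(1))\delta_n$, which is below $\delta_n$ for large $n$ because $\delta_n\le1/20$. Hence $\liminf R_n\ge\sqrt{3/2}\,\log2$. ∎

## Appendix A. Proof of Lemma 1

The logarithm of a product state is a sum of single-letter terms, and the marginals of $\tau_\theta$ sum to $n\bar\sigma_\theta$. With logarithms taken on supports,

$$
\operatorname{tr}\tau_\theta\big(\log\bar\sigma_\theta^{\otimes n}-\log(\sigma_\theta^0)^{\otimes n}\big)
=n\operatorname{tr}\bar\sigma_\theta(\log\bar\sigma_\theta-\log\sigma_\theta^0).
$$

This is (5).

Next let $\sigma=\sigma_\theta^0$ and $H=\Delta_\theta(\mathbb EN)/n$. The representation $\log A=\int_0^\infty[(1+r)^{-1}-(A+r)^{-1}]\,dr$ gives, for small $H$ and $0\le t\le1$,

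$$
\log(\sigma+tH)-\log\sigma=t\int_0^\infty(\sigma+r)^{-1}H(\sigma+r)^{-1}dr+O(\|H\|_1^2).
$$

The coefficients of $\eta_\sigma$ are the integrals $\int_0^\infty(\mu_i+r)^{-1}(\mu_j+r)^{-1}dr$. Since $\operatorname{tr}H=0$, differentiating along the segment yields

$$
\mathbb D(\sigma+H\|\sigma)=\int_0^1\operatorname{tr}H\big(\log(\sigma+tH)-\log\sigma\big)dt
=\tfrac12\eta_\sigma(H)+O(\|H\|_1^3).
$$

As $\eta_\sigma$ is positive definite, the right side is $(1+O(h))\frac12\eta_\sigma(H)$. Multiplying by $n$ and maximizing over $\theta$ gives (6). ∎

## Appendix B. Proof of Lemma 2

Following [8], merge the eigenbases of the states $\rho_\theta^{\mathbf u}$ into one list $v_1,v_2,\dots$ with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, and label each vector by its $\theta$. Measure the projections $\Pi_i=|v_i\rangle\langle v_i|$ in this order. Output the label of the first one that accepts, or an arbitrary label if none does.

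Suppose the system is in the state $v_j$. Set $y_0=v_j$ and $y_i=(\mathbf 1-\Pi_i)y_{i-1}$. The procedure stops at step $j$ with probability $|z|^2$, where $z=\langle v_j|y_{j-1}\rangle$. The two terms on the right of

$$
2v_j-y_i=2\Pi_iv_j+(\mathbf 1-\Pi_i)(2v_j-y_{i-1})
$$

are orthogonal. So $\|2v_j-y_i\|^2$, which starts at $1$, increases by at most $4|\langle v_i|v_j\rangle|^2$ at step $i$. Since $|z|^2+|2-z|^2\ge2$,

$$
1-|z|^2\le|2-z|^2-1\le\|2v_j-y_{j-1}\|^2-1\le4\sum_{i<j}|\langle v_i|v_j\rangle|^2 .
$$

Multiply by $\lambda_j$ and sum over $j$. Vectors with the same label are orthogonal, and $\lambda_j=\min(\lambda_i,\lambda_j)$ for $i<j$. Hence

$$
\operatorname{err}(\mathbf u)\le4\sum_{\{\theta,\theta'\}}M(\rho_\theta^{\mathbf u},\rho_{\theta'}^{\mathbf u}),
$$

where the sum runs over unordered pairs of distinct parameters.

Now apply (1), in which the trace factorizes over the $n$ positions. For a confusable pair, optimizing $s$ gives $M\le e^{-c(N)}$. For any other pair, take $s=1/2$. Every factor is at most one, and each of the $n-|N|$ innocent positions contributes $1-\frac12\operatorname{tr}\big[((\rho_\theta^0)^{1/2}-(\rho_{\theta'}^0)^{1/2})^2\big]<1$. ∎

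## Appendix C. Proof of Lemma 3

We drop $\theta$ from the notation. Note that $\bar\sigma=\sum_uQ(u)\sigma^u\ge\sigma^0/2$. Define

$$
a(u,v)\triangleq\operatorname{tr}\big[(\sigma^u-\bar\sigma)(\sigma^v-\bar\sigma)\bar\sigma^{-1}\big]
=\operatorname{tr}\big[\sigma^u\sigma^v\bar\sigma^{-1}\big]-1 .
$$

This kernel has mean zero under $Q$ in each argument. Since $\|\sigma^0-\bar\sigma\|_1\le2\alpha$, we have $\sum_uQ(u)\|\sigma^u-\bar\sigma\|_1\le4\alpha$. Therefore

$$
\sum_{u,v}Q(u)Q(v)|a(u,v)|\le B\alpha^2,\qquad B\triangleq\max_\theta\frac{32}{\lambda_{\min}(\sigma_\theta^0)}. \tag{9}
$$

With $\mathbf V$ an independent copy of $\mathbf U$,

$$
\begin{aligned}
\mathbb D(\tau\|\bar\sigma^{\otimes n})
&\overset{(a)}{\le}\mathbb E\prod_{i=1}^n\big(1+a(U_i,V_i)\big)-1\\
&\overset{(b)}{=}\sum_{m=1}^n\binom nm\sum_{\mathbf u,\mathbf v\in\mathcal U^m}P_m(\mathbf u)P_m(\mathbf v)\prod_{i=1}^ma(u_i,v_i),
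\end{aligned}
$$

where $(a)$ is (2) and $(b)$ uses permutation invariance. Because $a$ has mean zero in each argument, both copies of $P_m$ may be replaced by $P_m-Q^{\otimes m}$. By (9), the inner sum then has modulus at most $r_m^2(B\alpha^2)^m$. Finally, $r_1=0$ and $\binom nm\le n^m/m!$. ∎

## Appendix D. Proof of Lemma 4

We may assume $c(N)<\infty$. Take a confusable pair attaining $c(N)$, and write $\rho=\rho_\theta^{\mathbf u}$ and $\rho'=\rho_{\theta'}^{\mathbf u}$. Let $\Gamma$ be the element for $\theta$ of an optimal POVM. As in [13],

$$
\begin{aligned}
\operatorname{err}(\mathbf u)
&\overset{(a)}{\ge}\operatorname{tr}\rho(\mathbf 1-\Gamma)^2+\operatorname{tr}\rho'\Gamma^2\\
&=\sum_{i,j}\Big(\lambda_i|\langle v_i|\mathbf 1-\Gamma|v'_j\rangle|^2+\lambda'_j|\langle v_i|\Gamma|v'_j\rangle|^2\Big)
\overset{(b)}{\ge}\tfrac12M(\rho,\rho'),
\end{aligned}
$$

where $(a)$ uses $A\ge A^2$ for $0\le A\le\mathbf 1$, and $(b)$ uses $|y|^2+|z|^2\ge\frac12|y+z|^2$.

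The distributions $p$ and $p'$ attached to $(\rho,\rho')$ are products over the $n$ positions. On their common support, which is a nonempty product set, let $Z=\log(p/p')$ and $F(s)=\sum p^s(p')^{1-s}$. Choose $s$ minimizing $F$ on $[0,1]$, so that $F(s)=e^{-c(N)}$. Under the product distribution $q=p^s(p')^{1-s}/F(s)$,

$$
M(\rho,\rho')=e^{-c(N)}\,\mathbb E_q\,e^{g(Z)},\qquad g(z)\triangleq\min\big((1-s)z,\,-sz\big).
$$

The mean $\mu=\mathbb E_qZ=F'(s)/F(s)$ is zero if $0<s<1$, nonnegative if $s=0$, and nonpositive if $s=1$. In each case $g(\mu)=0$. As $g$ is $1$-Lipschitz, Jensen's inequality gives

$$
\mathbb E_q\,e^{g(Z)}\ge\exp\big(-\mathbb E_q|Z-\mu|\big)\ge\exp\big(-\sqrt{\operatorname{Var}_qZ}\big).
$$

The innocent positions contribute nothing to $Z$, because the pair is confusable. So $Z$ is a sum of $|N|$ independent terms. Each has modulus at most $b\triangleq\log(1/\lambda)$, where $\lambda$ is the least nonzero eigenvalue among all the states $\rho_\theta^u$. Hence $\operatorname{Var}_qZ\le b^2|N|$. ∎
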